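# Gluing algebraic stacks from formal and open pieces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an algebraic stack can be constructed from an open part $U$ with quasi-affine diagonal, a formal stack $\mathfrak Y$, and an étale map from the punctured formal stack to $U$. This construction is an equivalence of 2-categories. The base is any noetherian scheme, or the ring of integers of any complete nonarchimedean field. No excellence or separatedness is assumed. We deduce Artin's theorem on contractions for algebraic stacks over an arbitrary noetherian base, and we answer a question of Achinger and Youcis. We also show that Hörmann's formal/open coverings are of effective descent for algebraic stacks.

## 1. Introduction

Hörmann [Hö] proved that coherent sheaves can be glued from the completions of a regular scheme along the strata of a strict normal crossings divisor. His motivation was toroidal compactifications, which are described by their interior and their formal boundary charts. Behind this lies a geometric question. Given an open piece, a formal boundary, and a map attaching one to the other, does the space itself exist? We show that it does whenever the attaching map is étale, which is a necessary condition.

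### 1.1. Definitions

The base $S$ is of one of two types.

* **(N)** $S$ is a noetherian scheme.
* **(V)** $S=\operatorname{Spec}\mathcal O_K$, where $K$ is complete for a rank one valuation. We fix a pseudo-uniformizer $\pi$.

"Finitely presented" (f.p.) includes quasi-compact and quasi-separated.

In case (N), an *adic algebra* is a noetherian $I$-adically complete topological ring $B$ over $S$ such that $B/I$ is of finite type over $S$. In case (V), it is a quotient of $\mathcal O_K\langle x_1,\dots,x_n\rangle$ by a finitely generated ideal, and $I=\pi B$. A homomorphism is *adic* if the image of an ideal of definition generates an ideal of definition. For any ring $B$ with a given ideal $I$, put
$$B^\circ=\operatorname{Spec}B\setminus V(I).$$
For an adic algebra this is a noetherian scheme.

A *formal stack* $\mathfrak Y$ is the colimit of a sequence $Y_0\subset Y_1\subset\cdots$ of f.p. algebraic stacks over $S$, where for $m\ge n$ the substack $Y_n\subset Y_m$ is defined by the $(n+1)$st power of the ideal of $Y_0$. In case (V) that ideal must be generated by $\pi$. We write $\mathfrak Y(B)$ for the groupoid of adic morphisms $\operatorname{Spf}B\to\mathfrak Y$.

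**Definition.** A *gluing datum* $\mathcal D=(U,\mathfrak Y,\varphi)$ consists of:

* an f.p. algebraic stack $U$ over $S$ (over $K$ in case (V)) with quasi-affine diagonal;
* a formal stack $\mathfrak Y$;
* an *attaching map*, that is, functors $\varphi\colon\mathfrak Y(B)\to U(B^\circ)$, natural for adic homomorphisms of adic algebras.

A morphism of data consists of a morphism $U\to U'$, an adic morphism $\mathfrak Y\to\mathfrak Y'$, and a natural isomorphism between the two resulting functors $\mathfrak Y(B)\to U'(B^\circ)$.

Étaleness is defined by the infinitesimal lifting criterion. A *test ring* is an adic algebra $C$ with an ideal of definition generated by a nonzerodivisor $t$, such that $\Lambda=C[1/t]$ is Artinian local. Such a ring is local of dimension one; in case (V) it is finite free over $\mathcal O_K$. An *order* is a finite $C$-subalgebra of $\Lambda$. Put
$$\mathfrak Y^+(C)=\operatorname*{colim}_{\text{orders }C_1}\mathfrak Y(C_1).$$
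The datum is **étale** if, for every adic surjection $C'\to C$ of test rings, the functor
$$\mathfrak Y^+(C')\longrightarrow\mathfrak Y^+(C)\times_{U(\Lambda)}U(\Lambda')\tag{1}$$
is an equivalence. Note that $\Lambda'\to\Lambda$ has nilpotent kernel.

A *pair* $(Y,Z)$ is an f.p. algebraic stack $Y$ over $S$ with a closed subset $Z$, such that $Y^\circ=Y\setminus Z$ has quasi-affine diagonal. In case (V) we always require $Z=V(\pi)$. A morphism of pairs is a morphism $g\colon Y\to Y'$ with $g^{-1}(Z')=Z$. Every pair has an étale gluing datum $\mathbf D(Y,Z)=(Y^\circ,\widehat Y,\varphi)$, where $\widehat Y$ is the completion along $Z$ (Lemma 2.1).

### 1.2. Results

**Theorem A.** *The functor $\mathbf D$ is an equivalence from the 2-category of pairs to the 2-category of étale gluing data. It matches algebraic spaces with data in which $U$ and $\mathfrak Y$ have trivial stabilizers.*

Every quasi-separated algebraic space has quasi-affine diagonal, so for spaces that hypothesis is empty. In case (N), the subset $Z$ need not come from the base. The attaching map need not be injective. For example, over a field $k$ with $2\neq0$, attaching $\operatorname{Spf}k[[t]]$ to $\operatorname{Spec}k[u^{\pm1}]$ by $u=t^2$ gives a non-separated algebraic space.

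Call an adic morphism $\mathfrak X'\to\mathfrak X$ of formal stacks a *formal modification* if its base change along every adic $\operatorname{Spf}B\to\mathfrak X$ is a formal modification of formal algebraic spaces in Artin's sense [Ar, SP].

**Theorem B (contractions).** *Let $S$ be any noetherian scheme. Let $X'$ be an f.p. algebraic stack over $S$ with quasi-affine diagonal, and let $\widehat{X'}$ be its completion along a closed subset $Z'$. Every formal modification $\widehat{X'}\to\mathfrak X$ is the completion of a proper representable morphism of pairs $(X',Z')\to(X,Z)$ that is an isomorphism over $X^\circ$. This morphism is unique up to equivalence.*

**Theorem C (models over $\mathcal O_K$).** *Let $K$ be any complete nonarchimedean field, for example $\mathbb C_p$. The category of f.p. algebraic spaces over $\mathcal O_K$ is equivalent to the category of triples $(U,\mathfrak X,j)$. Here $U$ is an f.p. algebraic space over $K$, $\mathfrak X$ is an f.p. formal algebraic space over $\mathcal O_K$, and $j\colon\mathfrak X^{\rm rig}\to U^{\rm an}$ is étale.*

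For a noetherian scheme $X$, let $\operatorname{St}(X)$ be the 2-category of f.p. algebraic stacks over $X$ with quasi-affine diagonal.

Suppose that $X$ is quasi-affine and is partitioned into affine locally closed strata $X_p$, indexed by a finite poset, with each $\bigcup_{q\le p}X_q$ closed. For $T=X$, or $T$ a noetherian affine $X$-scheme, let $c_pT\to T$ be the spectrum of the ring of functions on the formal completion of $T$ along the preimage of $X_p$. For a nonempty chain $\sigma=(p_1>\dots>p_k)$, put
$$X[\sigma]=c_{p_1}\cdots c_{p_k}X.$$
On an affine chart of a strict normal crossings divisor, these are the spectra of Hörmann's rings $R_{Y_1,\dots,Y_k}$.

**Theorem D (descent).**

1. *Let $X'\to X$ be a flat morphism of noetherian schemes that is an isomorphism over a closed subscheme $Z$. Then*
$$\operatorname{St}(X)\simeq\operatorname{St}(X')\times_{\operatorname{St}(X'\setminus Z)}\operatorname{St}(X\setminus Z).$$
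2. *For every stratification as above, $\operatorname{St}(X)\simeq\lim_\sigma\operatorname{St}(X[\sigma])$.*

*Both equivalences restrict to algebraic spaces.*

### 1.3. Previous results

*Contractions.* Artin [Ar] proved the existence of dilatations and contractions for algebraic spaces of finite type over a field or an excellent Dedekind domain. The Stacks Project proves the dilatation theorem over any noetherian base [SP, Tag 0ARB]. It proves the contraction theorem for algebraic spaces under a G-ring hypothesis [SP, "Artin's theorem on contractions"]. For smooth stacks there is a criterion for weighted blow-downs [A+]. Theorem B treats Artin stacks and removes the G-ring hypothesis. To our knowledge the latter is new even for algebraic spaces.

*Gluing a formal space to a generic fibre.* The best previous result is due to Achinger and Youcis [AY]. They glue separated algebraic spaces over an excellent base, along a closed subset of the base, when the attaching map is an open immersion. They ask whether excellence or separatedness can be relaxed, and they single out the base $\mathcal O_{\mathbb C_p}$. Theorems A and C remove both hypotheses for finitely presented objects.

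*Descent.* Following Moret-Bailly [MB], Hall and Rydh [HR2, Theorem B(4)] proved Theorem D(1) for algebraic spaces when $X$ is locally the spectrum of a G-ring. The appendix of [HFIS] extends their gluing results to stacks with affine diagonal, and we claim nothing new in the cases it covers. In these results an algebraic object over $X'$ is given, whereas Theorem A starts from a formal one.

We do not treat non-quasi-compact objects, non-representable modifications, or non-noetherian bases other than (V).

### 1.4. Method

As in Artin's proof of the contraction theorem, the functor of points of the glued object can be written down directly. Artin's criteria and Popescu's theorem cannot be applied to it over our bases, so we construct smooth charts by hand.

The main step is an algebraization theorem for an adic algebra $B$ together with a rig-smooth map from $B^\circ$ to a stack (§§5–6). It extends Elkik's theorem [El, Théorème 7]. We borrow Elkik's device of making a conormal module free. The induction on generators in §6 is modelled on [El] and on the Stacks Project's treatment of rig-smooth algebras. Artin approximation is used only in Proposition 4.1. That statement involves no formal objects, so it descends to a finitely generated ring.

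## 2. Tools

We use the following known results.

**(F) Completions.** The completion $\widehat A$ of an f.p. algebra along an ideal $I$ (equal to $\pi A$ in case (V)) is an adic algebra, flat over $A$. Over an adic algebra, finite modules are complete and have bounded $I$-power torsion. Surjections of adic algebras have finitely generated kernels. An adic homomorphism that is flat modulo every $I^n$ is flat. For case (V), see [BL, §1] and [FK, Chapter 0].

Consequently, a morphism of f.p. stacks is smooth if it is smooth over the complement of $Z$ and over every infinitesimal neighbourhood of $Z$.

**(G) Formal gluing** [HR2, Theorem B(1)]. Let $T'\to T$ be flat and an isomorphism over a finitely presented closed subscheme $Z$. Then quasi-coherent sheaves on $T$ are equivalent to compatible pairs of quasi-coherent sheaves on $T'$ and $T\setminus Z$.

**(P) Pushouts** [SP, Tag 07WN]. The pushout of schemes formed from a thickening and an affine morphism is also a pushout for morphisms to algebraic stacks.

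**(O) Deformation theory** [Ol]. Let $T$ be a scheme over an algebraic stack $U$. Square-zero extensions of $T$ over $U$ by $\mathcal F$ are classified by $\operatorname{Ext}^1(L_{T/U},\mathcal F)$. The cotangent complex controls extensions of morphisms in the usual way.

**(T) Tannaka duality** [HR1, Theorem 8.4]. Let $T$ and $U$ be noetherian, and let $U$ have quasi-affine diagonal. Then $U(T)$ is the groupoid of right exact tensor functors $\operatorname{Coh}U\to\operatorname{Coh}T$. Hence, if $\operatorname{Coh}T=\lim\operatorname{Coh}T_i$ under pullback, then $U(T)=\lim U(T_i)$. In particular:

* **(T1)** $B\mapsto U(B^\circ)$ satisfies descent for étale covers of $\operatorname{Spf}B$. Descent for $\operatorname{Coh}B^\circ$ is [Ma, Theorem 7.8] in case (N) and [BG] in case (V).
* **(T2)** If $T$ is a proper algebraic space over a noetherian adic ring, then $U(T)=\operatorname{Hom}(\widehat T,U)$. This uses Grothendieck's existence theorem.
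* **(T3)** For noetherian schemes, the squares in (G) are pushouts for morphisms to $U$.

**Lemma 2.1.** *A pair $(Y,Z)$ has a canonical étale gluing datum.*

*Proof.* Let $Y(B)^{\rm ad}$ be the groupoid of morphisms $\operatorname{Spec}B\to Y$ under which $Z$ has preimage $V(I)$. By [Bh, Theorem 1.1], $W(B)=\lim W(B/I^n)$ for every quasi-compact quasi-separated algebraic space $W$. Applying this to Isom spaces shows that $Y(B)^{\rm ad}\to\widehat Y(B)$ is fully faithful.

This functor is essentially surjective étale locally on $\operatorname{Spf}B$, because a formal point lifts locally to a smooth affine chart of $Y$. By (T1), the restriction functor $Y(B)^{\rm ad}\to Y^\circ(B^\circ)$ therefore extends uniquely to an attaching map on $\widehat Y$.

For a test ring $C$, every étale cover of $\operatorname{Spf}C$ is refined by a finite étale cover of $\operatorname{Spec}C$. Thus $\widehat Y(C)=Y(C)^{\rm ad}$. Let $C^+$ be the integral closure of $C$ in $\Lambda$. Then $\widehat Y^+(C)$ consists of the morphisms $\operatorname{Spec}C^+\to Y$ sending the closed point into $Z$ and the generic point into $Y^\circ$. For a surjection of test rings we have $C'^+=C^+\times_\Lambda\Lambda'$. So (1) is an equivalence by (P). ∎

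## 3. Rig-smooth maps

In §§3–6 the base is affine, $S=\operatorname{Spec}R$, and $U$ is as in the definition of a gluing datum.

For an adic algebra $B$, let $\widehat L_B$ be the derived completion of $L_{B/R}$. Write $B=\widehat P/\mathfrak b$, with $\widehat P$ a completion of a polynomial ring $P$. Since $L_{\widehat P/P}$ has zero completion,
$$\tau_{\ge-1}\widehat L_B=[\mathfrak b/\mathfrak b^2\to\Omega_{P/R}\otimes B].$$
For finite $B$-modules $M$ we have $\operatorname{Ext}^i(\widehat L_B,M)=\operatorname{Ext}^i(L_{B/R},M)$. In case (N), $\widehat L_B$ is pseudo-coherent.

For an open subset $O\subset\operatorname{Spec}B$ and a morphism $\varphi\colon O\to U$, put
$$L_\varphi=\operatorname{cone}(\varphi^*L_{U/R}\to\widehat L_B|_O),\qquad\Omega_\varphi=H^0(L_\varphi).$$
This complex lies in degrees $\le0$. We call $\varphi$ *rig-smooth at $x$* if $\operatorname{Ext}^1(L_\varphi,\kappa(x))=0$. Equivalently, near $x$ the sheaf $H^{-1}(L_\varphi)$ vanishes and $\Omega_\varphi$ is free. This is an open condition. For an f.p. algebra $A$, the same definition with $L_{A/R}$ in place of $\widehat L_B$ gives ordinary smoothness.

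**Lemma 3.1.** *Let $A$ be an f.p. algebra, or an adic algebra in case (N). Let $B$ be its completion along an ideal $I$, which is assumed open in the second case. Let $\psi\colon\operatorname{Spec}A\setminus V(I)\to U$ have rig-smooth restriction to $B^\circ$. Then there is $a\in1+I$ such that $\psi$ is smooth, respectively rig-smooth, wherever $a\ne0$.*

*Proof.* By flatness, $\tau_{\ge-1}L_\psi$ pulls back to the corresponding complex on $B^\circ$. So the closed locus where $\psi$ fails the condition misses the image of $B^\circ$. By going down, that image contains every point outside $V(I)$ that specializes into $V(I)$. Hence the closure of the bad locus misses $V(I)$, and some $a\in1+I$ vanishes on it. ∎

Call $\varphi\colon B^\circ\to U$ *liftable* if the following holds. Suppose given a surjection $C'\to C$ of test rings, an adic map $B\to C$, and an extension of $\operatorname{Spec}\Lambda\to U$ to $\operatorname{Spec}\Lambda'$. Then this extension is induced by an adic map from $B$ to an order in $\Lambda'$ that lifts $B\to\Lambda$.

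**Lemma 3.2.** *If $(U,\mathfrak Y,\varphi)$ is étale and $\operatorname{Spf}B\to\mathfrak Y$ is adic and smooth, then $B^\circ\to U$ is liftable.*

*Proof.* By (1), we get a lift in $\mathfrak Y(C_1')$ for some order $C_1'\subset\Lambda'$. It agrees with the given point over some order $C_1\subset\Lambda$. Lifts to $\Lambda'$ of integral elements are integral, so we may enlarge $C_1'$ until it surjects onto $C_1$. The kernel is nilpotent, and smoothness of $\operatorname{Spf}B\to\mathfrak Y$ gives the map $B\to C_1'$. ∎

**Lemma 3.3.** *A liftable map is rig-smooth.*

*Proof.* It suffices to treat a closed point $\mathfrak p$ of $B^\circ$, with residue field $\kappa$. Quotients of $B$ by $\mathfrak p$-primary ideals are test rings. Consider the exact sequence
$$\operatorname{Hom}(\widehat L_B,\kappa)\xrightarrow{\alpha}\operatorname{Hom}(\varphi^*L_{U/R},\kappa)\to\operatorname{Ext}^1(L_\varphi,\kappa)\to\operatorname{Ext}^1(\widehat L_B,\kappa)\xrightarrow{\beta}\operatorname{Ext}^1(\varphi^*L_{U/R},\kappa).$$
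For $i\le1$, the group $\operatorname{Ext}^i(\widehat L_B,\kappa)$ is the colimit of the groups $\operatorname{Ext}^i(L_{B/R},M)$ over the nonzero finite $B$-submodules $M\subset\kappa$.

*The map $\alpha$ is surjective.* An element of its target is an extension of $\operatorname{Spec}\kappa\to U$ to $\kappa[\epsilon]$. Apply liftability to $(B/\mathfrak p)[\epsilon]\to B/\mathfrak p$. The extension is then induced by a derivation $B\to\kappa$ with values in a finite submodule.

*The map $\beta$ is injective.* Represent an element of its kernel by a square-zero extension $0\to M\to B'\to B\to0$. Then $B'$ is an adic algebra, and $\operatorname{Spec}B_{\mathfrak p}\to U$ extends to $\operatorname{Spec}B'_{\mathfrak p}$. By Artin–Rees, for large $n$ the map
$$\Lambda'=B'_{\mathfrak p}/\mathfrak p^n\longrightarrow\Lambda=B_{\mathfrak p}/\mathfrak p^n$$
has kernel $M_{\mathfrak p}=\kappa$. The images of $B'$ in $\Lambda'$ and $\Lambda$ are test rings. Liftability gives a map from $B$ to an order $C_1'\subset\Lambda'$ lifting $B\to\Lambda$.

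The difference between $B'\to C_1'$ and $B'\to B\to C_1'$ is a derivation with values in the finite module $M_1=C_1'\cap\kappa$. On $M$ it is the inclusion. So the extension splits after pushout to $M_1$, and its class in the colimit is zero. ∎

## 4. Factoring through a smooth affine scheme

We use Artin algebraization for pairs [AHHR, Theorem 1.1], in the following form.

> Let $U$ be of finite type over an excellent ring $R$. Let $A$ be a noetherian $J$-adically complete $R$-algebra with $A/J$ of finite type. Suppose $\operatorname{Spec}A\to U$ is formally versal at $\operatorname{Spec}A/J$. Then there are an affine scheme $W$ of finite type over $U$ and a closed subscheme of $W$ whose infinitesimal neighbourhoods are compatibly isomorphic over $U$ to the schemes $\operatorname{Spec}A/J^{n+1}$.

Formal versality means the following. For nilpotent thickenings $\operatorname{Spec}A/J\subset T'\subset T''$ over $U$, every $U$-morphism $T'\to\operatorname{Spec}A$ extending the inclusion of $\operatorname{Spec}A/J$ extends to $T''$.

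**Proposition 4.1.** *Every morphism from an affine scheme to $U$ factors through a smooth morphism $V\to U$ with $V$ affine.*

*Proof.* By standard limit arguments, we may assume that $R$ is of finite type over $\mathbb Z$ and that the source is $\operatorname{Spec}A_0$, of finite type over $R$. We construct thickenings $\operatorname{Spec}A_n$ over $U$. Write $L_n=L_{A_n/U}\otimes^{\mathbf L}A_0$.

Represent $\tau_{\ge-1}L_0$ by $[M\to F]$, with $M$ finite and $F$ finite free. Let $A_1$ be the extension of $A_0$ by $M$ classified by $L_0\to M[1]$. The transitivity triangle shows that $H^0(L_1)=F$ and that $H^{-1}(L_1)\to H^{-1}(L_0)$ is zero.

Suppose $n\ge1$ and $H^0(L_n)=F$. Put $M_n=H^{-1}(L_n)$. Since $F$ is free, $\operatorname{Ext}^1(L_n,N)=\operatorname{Hom}(M_n,N)$ for every $A_0$-module $N$. Let $A_{n+1}$ be the universal extension of $A_n$ by $M_n$, which corresponds to the identity. The transitivity triangle gives $H^0(L_{n+1})=F$ and shows that $M_{n+1}\to M_n$ is zero. Hence
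$$\operatorname{Ext}^1(L_n,N)\to\operatorname{Ext}^1(L_{n+1},N)\quad\text{is zero for every }N.\tag{2}$$

Let $J_m=\ker(A_m\to A_0)$, so that $J_m^{m+1}=0$. We claim that $A_m/J_m^{n+1}=A_n$ for $m\ge n\ge1$. For $n=1$ this follows by comparing the exact sequences
$$0\to H^{-1}(L_0)\to J_m/J_m^2\to F\to H^0(L_0)\to0.$$
Assume the claim for $n$, and let $m>n$. Then $A'=A_m/J_m^{n+2}$ is an extension of $A_n$ by an $A_0$-module. Universality gives a map $A_{n+1}\to A'$ over $A_n$. It is surjective, because it is surjective modulo $J_m^2$. There is also a natural surjection $A'\to A_{n+1}$. A surjective endomorphism of a noetherian ring is injective, so both maps are isomorphisms. This proves the claim.

Thus $A=\lim A_n$ is noetherian and $J$-adically complete, with $A/J^{n+1}=A_n$. By (T2) we get $\operatorname{Spec}A\to U$.

This morphism is formally versal. Indeed, we may assume that the ideal of $T'\subset T''$ is an $A_0$-module $N$. The given map from $T'$ factors through some $\operatorname{Spec}A_n$ with $n\ge1$. The obstruction to extending it lies in $\operatorname{Ext}^1(L_n,N)$, and it vanishes on $A_{n+1}$ by (2).

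Let $W\supset\operatorname{Spec}A_0$ be the algebraization, and let $w$ be a closed point of $\operatorname{Spec}A_0$. By Artin–Rees, every extension of $W$ by $\kappa(w)$ over $U$ is pulled back from some $A_n$. It is therefore trivial by (2). So $W\to U$ is smooth along $\operatorname{Spec}A_0$. Take for $V$ an affine neighbourhood of $\operatorname{Spec}A_0$ in the smooth locus. ∎

## 5. Algebraization for a principal ideal

Call $(B,\varphi\colon B^\circ\to U)$ *algebraizable* if there are an f.p. $R$-algebra $A$ with an ideal, a smooth morphism $\psi\colon A^\circ\to U$, and an isomorphism $\widehat A\cong B$ of adic algebras under which $\psi|_{B^\circ}\cong\varphi$.

**Proposition 5.1.** *Suppose that $f\in R$ generates an ideal of definition of $B$ (with $f=\pi$ in case (V)), and that $\varphi$ is rig-smooth. Then $(B,\varphi)$ is algebraizable.*

*Proof.* Write $B_f=B[1/f]$. We cut $B$ out of the completion of a model of a smooth affine $U$-scheme, and then perturb the equations.

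**Step 1: a presentation with free conormal module.** By Proposition 4.1, applied to $U[1/f]$, we can factor $\varphi$ as
$$\operatorname{Spec}B_f\xrightarrow{s}V\to U,$$
with $V$ affine and smooth over $U[1/f]$. We enlarge $V$ three times.

First multiply $V$ by a scheme of idempotent matrices, which is smooth and affine. We can then arrange that $\Omega_\varphi\cong s^*\mathcal E$ for a vector bundle $\mathcal E$ on $V$.

Next choose $\mathcal F$ with $\Omega_{V/U}\oplus\mathcal F$ free. Replace $V$ by $\operatorname{Spec}\operatorname{Sym}(\mathcal E\oplus\mathcal F)$, and compose $s$ with the zero section. Now $s^*\Omega_{V/U}$ is isomorphic to the sum of $\Omega_\varphi$ and a free module.

Finally, multiply $V$ by an affine space, sending its coordinates to elements of $B$ that generate the $R$-algebra $B/f$. The natural map $s^*\Omega_{V/U}\to\Omega_\varphi$ is then surjective, and its kernel is stably free. After adding further coordinates that map to zero, the kernel is free, say of rank $m$.

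Clearing denominators gives an f.p. $R$-algebra $A_0$ with $\operatorname{Spec}A_0[1/f]=V$, and a map $\sigma\colon A_0\to B$ that induces $s$ and is surjective modulo $f$. Thus $\widehat A_0\to B$ is surjective. Let $\mathfrak a$ be its kernel. The triangle $s^*L_{V/U}\to L_\varphi\to L_s$ and rig-smoothness give an exact sequence
$$0\to(\mathfrak a/\mathfrak a^2)[1/f]\xrightarrow{d}s^*\Omega_{V/U}\to\Omega_\varphi\to0.\tag{3}$$
Choose $g_1,\dots,g_m\in\mathfrak a$ giving a basis of the first term. Choose a linear map $\lambda\colon s^*\Omega_{V/U}\to B_f^m$ sending the $dg_i$ to the standard basis.

**Step 2: a convergent family of lifts of $\varphi$.** Let $y=(y_1,\dots,y_m)$ and
$$H=\operatorname{colim}\big(B\langle y\rangle\xrightarrow{y\mapsto fy}B\langle y\rangle\xrightarrow{y\mapsto fy}\cdots\big)=B\oplus J,$$
where $J$ is the kernel of evaluation at $0$. Multiplication by $f$ is surjective on $J$ by construction. It is injective on $J$ because the $f$-power torsion of $B$ is bounded. Hence
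$$H[1/f]=B_f\oplus J,\qquad H=B\times_{B_f}H[1/f],\qquad H[1/f]/J^2=B_f[y]/(y)^2.$$
The pair $(H,fH)$ is a filtered colimit of complete pairs, so it is henselian. Since $J\subset fH$, the pair $(H,J)$ is henselian too. This property depends only on the nonunital ring $J$ [SP, Tag 09XI]. Therefore $(H[1/f],J)$ is henselian.

The scheme $Q=V\times_U\operatorname{Spec}B_f$ is smooth and quasi-affine over $B_f$. The map $s$ defines a section of $Q$, which lies in an affine open subscheme. The map $\lambda$ extends this section to a $B_f[y]/(y)^2$-point. By Hensel's lemma for smooth affine schemes [SP, Tag 07M7], it extends further to an $H[1/f]$-point of $Q$. Together with $\sigma$, this gives a map $A_0\to H$.

By finite presentation, these maps come from a finite stage $k$ of the colimit. We obtain
$$\gamma\colon A_0\to B\langle y\rangle,\qquad\gamma|_{y=0}=\sigma,$$
such that the composite $\operatorname{Spec}B\langle y\rangle[1/f]\to V\to U$ is isomorphic to the pullback of $\varphi$.

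Extend $\gamma$ to $\widehat A_0$. The series $\gamma(g_i)$ has no constant term, and its linear term is $f^ky_i$ up to torsion. Substitute $f^ly$ for $y$, with $l$ large, and put $c=k+l$. This gives
$$\gamma(g_i)\in f^c\big(y_i+fB\langle y\rangle\big).$$

**Step 3: perturbing the equations.** Choose $\tilde g_i\in A_0$ congruent to $g_i$ modulo $f^{c+1}\widehat A_0$. Then
$$\gamma(\tilde g_i)=f^c\big(y_i+fq_i(y)\big)\quad\text{with }q_i\in B\langle y\rangle.$$
The contraction $y\mapsto-fq(y)$ has a fixed point $b\in fB^m$. Put $\sigma'=\gamma|_{y=b}$. This map kills the $\tilde g_i$ and agrees with $\sigma$ modulo $f$. It induces another lift $s'\colon\operatorname{Spec}B_f\to V$ of $\varphi$.

So $\sigma'\colon\widehat A_0\to B$ is surjective, and (3) holds for $s'$ and the kernel $\mathfrak a'$ of $\sigma'$. All idempotents of $B\langle y\rangle[1/f]\subset B_f[[y]]$ are constant. Hence $s^*\Omega_{V/U}$ and $s'^*\Omega_{V/U}$ have the same rank function, and $(\mathfrak a'/\mathfrak a'^2)[1/f]$ is projective of rank $m$.

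The Jacobian matrix of the $\gamma(\tilde g_i)$ at $b$ is invertible over $B_f$. So the $d\tilde g_i$ span a free direct summand of $s'^*\Omega_{V/U}$ of rank $m$. Therefore the $\tilde g_i$ generate $(\mathfrak a'/\mathfrak a'^2)[1/f]$.

Put $A_1=A_0/(\tilde g_1,\dots,\tilde g_m)$. Then $\widehat A_1\to B$ is surjective. After inverting $f$, its kernel equals its own square, so it is generated by an idempotent $e\in\widehat A_1[1/f]$.

**Step 4: removing the extra component.** Choose $a\in A_1[1/f]$ very close to $e$. By (G), $a^2-a$ is the image of some $\delta\in f^nA_1$, with $n$ as large as we wish. The equation
$$(1+4\delta)(w^2-w)+\delta=0$$
has a root $w\in f^nA_2$ in an étale $A_1$-algebra $A_2$ with $\widehat A_2=\widehat A_1$. Then $e'=a+(1-2a)w\in A_2[1/f]$ is idempotent. For large $n$ the difference $e-e'$ is topologically nilpotent. Since $(e-e')^3=e-e'$, we get $e'=e$ in $\widehat A_2[1/f]$.

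By (G), the quotients $\widehat A_2\to B$ and $A_2[1/f]\to A_2[1/f]/(e')$ glue to an f.p. quotient $A$ of $A_2$ with $\widehat A=B$. The composite $\psi\colon\operatorname{Spec}A[1/f]\to V\to U$ restricts to $\varphi$. By Lemma 3.1, it becomes smooth after a localization of $A$ that does not change $\widehat A$. ∎

## 6. Algebraization for an arbitrary ideal

This section concerns case (N). For an ideal $I\subset R$ and an $R$-algebra $A$, write $A^\circ=\operatorname{Spec}A\setminus V(IA)$.

**Lemma 6.1.** *Let $f\in I$. Let $A$ be noetherian and $f$-adically complete, with $I$-adic completion $B$. Then*
$$U(A^\circ)\simeq U(B^\circ)\times_{\lim U((B/f^n)^\circ)}\lim U((A/f^n)^\circ).$$

*Proof.* By (T), it suffices to prove this with $\operatorname{Coh}$ in place of $U$.

*Essential surjectivity.* Take compatible sheaves $\mathcal G$ on $B^\circ$ and $\mathcal F_n$ on $(A/f^n)^\circ$. Extend $\mathcal G$ to a finite $B$-module $G$. By (G), $G/f^n$ and $\mathcal F_n$ glue to compatible finite $A/f^n$-modules. Their limit is a finite $A$-module inducing the given sheaves.

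*Fullness.* Let $M$ and $M'$ be finite $A$-modules, and take a morphism between the induced objects. After replacing $M$ by $I^kM$, its component on $B^\circ$ extends to a map $M\otimes B\to M'\otimes B$. Glue modulo each $f^n$ by (G), and pass to the limit.

*Faithfulness.* Suppose a morphism of coherent sheaves on $A^\circ$ induces zero. It vanishes at all points that specialize into $V(I)$, since these come from $B^\circ$. By Krull's intersection theorem it also vanishes near $V(f)\cap A^\circ$. Every point of $\operatorname{Spec}A$ specializes into $V(f)$, so the morphism is zero. ∎

**Proposition 6.2.** *Suppose that $I\subset R$ generates an ideal of definition of $B$, and that $\varphi\colon B^\circ\to U$ is liftable. Then $(B,\varphi)$ is algebraizable, by an algebra $A$ with ideal $IA$.*

*Proof.* We use induction on the number of generators of $I$. If $I=0$, take $A=B$. Otherwise let $f$ be the last generator. Put $B_n=B/f^n$ and $U_n=U\otimes_RR/f^n$.

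The map $B_1^\circ\to U_1$ is liftable over $R/f$, so it is algebraizable by induction. We will construct compatible algebraizations $(A_n,\psi_n)$ of $B_n^\circ\to U_n$ for $n=1,2,4,\dots$. Suppose that $(A_n,\psi_n)$ is given.

**Step 1: the ideal of the next thickening.** Put $\mathcal N=\psi_n^*(f^n\mathcal O_U/f^{2n}\mathcal O_U)$ and $\widehat N=f^nB/f^{2n}B$. Let $\chi\colon B_n^\circ\to U$ be the restriction of $\varphi$.

The complex $L_\chi$ is the pullback of $L_{A_n^\circ/U}$. Since $\psi_n\colon A_n^\circ\to U_n$ is smooth, $H^{-1}(L_\chi)=\mathcal N|_{B_n^\circ}$. There is also a triangle
$$L_\varphi\otimes^{\mathbf L}_BB_n\to L_\chi\to L_{B_n/B}|_{B_n^\circ}.$$
By Lemma 3.3, its first term has no $H^{-1}$. So the natural surjection $\mathcal N|_{B_n^\circ}\to\widehat N|_{B_n^\circ}$ is an isomorphism. By (G), there is a finite $A_n$-module $N$ with completion $\widehat N$ and restriction $\mathcal N$.

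Let $\widehat{\mathcal N}$ be the quasi-coherent sheaf on $A_n^\circ$ defined by the $A_n$-module $\widehat N$. Let $\iota\colon\mathcal N\to\widehat{\mathcal N}$ be the natural map. Completion does not change the local cohomology along $I$ of a finite module. Therefore the sequence
$$0\to N\to\widehat N\oplus\Gamma(\mathcal N)\to\Gamma(\widehat{\mathcal N})\to0\tag{4}$$
is exact, and for every vector bundle $\mathcal T$ on $A_n^\circ$,
$$H^i(\mathcal T\otimes\mathcal N)\cong H^i(\mathcal T\otimes\widehat{\mathcal N})\qquad(i\ge1).\tag{5}$$

**Step 2: thickening the punctured spectrum.** The ring $A^\sharp=B_{2n}\times_{B_n}A_n$ is a square-zero extension of $A_n$ by $\widehat N$. By (P), the maps $\varphi$ and $\psi_n$ glue to a map $(A^\sharp)^\circ\to U$. Let $\xi\in\operatorname{Ext}^1(L_{A_n^\circ/U},\widehat{\mathcal N})$ be the class of this extension.

Let $\mathcal T$ be the relative tangent bundle of $\psi_n$. For every quasi-coherent $\mathcal F$ on $A_n^\circ$ there is an exact sequence
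$$0\to H^1(\mathcal T\otimes\mathcal F)\to\operatorname{Ext}^1(L_{A_n^\circ/U},\mathcal F)\to\operatorname{Hom}(\mathcal N,\mathcal F)\to H^2(\mathcal T\otimes\mathcal F).$$
The class $\xi$ maps to $\iota$. Compare the sequences for $\mathcal N$ and $\widehat{\mathcal N}$, using (5). We find that $\xi=\iota_*\xi_0$ for a class $\xi_0$ that maps to $\mathrm{id}_{\mathcal N}$.

Let $T$ be the extension of $A_n^\circ$ over $U$ with class $\xi_0$. It comes with a morphism of extensions $(A^\sharp)^\circ\to T$ over $U$. Since $\xi_0$ maps to the identity, the natural map $\psi_n^*(f^n\mathcal O_U/f^{2n}\mathcal O_U)\to\mathcal O_T$ is an isomorphism onto the ideal of $A_n^\circ$. So $T$ maps to $U_{2n}$. This map is flat by the local criterion, and hence smooth.

**Step 3: thickening the ring.** Define
$$A_{2n}=A^\sharp\times_{\Gamma((A^\sharp)^\circ,\mathcal O)}\Gamma(T,\mathcal O).$$
By (4), the kernel of $A_{2n}\to A_n$ is $N$.

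This map is surjective. Indeed, an element of $A_n$ lifts to $A^\sharp$. So by (5), the obstruction in $H^1(\mathcal N)$ to lifting it to $T$ vanishes. By (4), the two lifts can be adjusted to agree.

Thus $A_{2n}$ is a square-zero extension of $A_n$ by $N$, and is of finite type over $R$. Comparing extensions gives $A_{2n}^\circ=T$ and $\widehat A_{2n}=B_{2n}$. On this flat cover we see that $N=f^nA_{2n}$. This constructs $(A_{2n},\psi_{2n})$, compatibly with $\varphi$ and $\psi_n$.

**Step 4: passing to the limit.** The ring $A_\infty=\lim A_n$ is an adic algebra with ideal of definition $(f)$. We have $A_\infty/f^n=A_n$, and the $I$-adic completion of $A_\infty$ is $B$. By Lemma 6.1, $\varphi$ and the $\psi_n$ glue to
$$\psi_\infty\colon\operatorname{Spec}A_\infty\setminus V(I)\to U.$$
By Lemmas 3.3 and 3.1, we may replace $A_\infty$ by the $f$-adic completion of some $A_\infty[1/a]$, with $a\equiv1$ modulo $I$, so that $\psi_\infty$ is rig-smooth.

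Apply Proposition 5.1 to the restriction of $\psi_\infty$ to $\operatorname{Spec}A_\infty[1/f]$. We get an $R$-algebra $A$ of finite type with $f$-adic completion $A_\infty$, and a compatible map $\operatorname{Spec}A[1/f]\to U$. By (T3), this map and $\psi_\infty$ glue to $\psi\colon\operatorname{Spec}A\setminus V(I)\to U$. The $I$-adic completion of $A$ is $B$, and $\psi$ restricts to $\varphi$. By Lemma 3.1, $\psi$ is smooth after localizing $A$. ∎

We now remove the assumption that the ideal comes from the base.

**Proposition 6.3.** *Let $B$ be any adic $R$-algebra, and let $\varphi\colon B^\circ\to U$ be liftable. Then, for some finite set of variables $y$, the algebra $B\langle y\rangle$ with the pullback of $\varphi$ is algebraizable.*

*Proof.* Let $b_1,\dots,b_r$ generate an ideal of definition. Put $B'=B\langle y_{ij}:1\le i,j\le r\rangle$ and
$$\tau_i=b_i+\sum_jb_j^2y_{ij}.$$
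By Nakayama's lemma, the $\tau_i$ generate $(b_1,\dots,b_r)B'$. Make $B'$ an algebra over $R'=R[t_1,\dots,t_r]$ by $t_i\mapsto\tau_i$. Its ideal of definition now comes from $R'$.

We claim that $B'^\circ\to U\otimes_RR'$ is liftable over $R'$. Given a lifting problem for $C'\to C$, first lift the map on $B$ using liftability of $\varphi$. Then lift the $y_{ij}$ arbitrarily to $C'$. The errors $t_i-\tau_i$ lie in the nilpotent ideal $\ker(\Lambda'\to\Lambda)$. Some $b_j$ is a unit in $\Lambda'$, so we can remove the errors by changing $y_{1j},\dots,y_{rj}$ by elements of that ideal. The new values are still integral over $C'$, so they lie in an order. This proves the claim.

Now apply Proposition 6.2 over $R'$, and compose with the smooth map $U\otimes_RR'\to U$. ∎

## 7. Proof of Theorem A

Let $\mathcal D=(U,\mathfrak Y,\varphi)$ be an étale gluing datum. For an affine scheme $T=\operatorname{Spec}A$, f.p. over $S$, let $\mathbf G(\mathcal D)(T)$ be the groupoid of quadruples
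$$\big(Z_T\subset T\text{ closed},\quad u\in U(T\setminus Z_T),\quad y\in\mathfrak Y(\widehat A),\quad\theta\colon u|_{\widehat A^\circ}\cong\varphi(y)\big).$$
Here $\widehat A$ is the completion along $Z_T$. Equivalently, an object is a closed subset $Z_T$ together with a morphism $\mathbf D(T,Z_T)\to\mathcal D$.

By (T1), $\mathbf G(\mathcal D)$ is a stack for the étale topology. We extend it to all affine $S$-schemes by filtered colimits.

Fibre products of gluing data are formed componentwise. They preserve étaleness, because filtered colimits of groupoids commute with fibre products. The functor $\mathbf G$ commutes with them.

For a pair there is a natural map $\eta\colon Y\to\mathbf G\mathbf D(Y,Z)$. By (G), it is an isomorphism when $Y$ is affine. Hence, for f.p. affine schemes $T$ and $W$ over $\mathbf G(\mathcal D)$,
$$T\times_{\mathbf G(\mathcal D)}W=\mathbf G\big(T^\circ\times_UW^\circ,\ \widehat T\times_{\mathfrak Y}\widehat W,\ \varphi'\big),\tag{6}$$
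and the datum on the right, with its induced attaching map $\varphi'$, is étale.

**Step 1: a chart.** Cover $\mathfrak Y$ by finitely many smooth adic maps $\operatorname{Spf}B\to\mathfrak Y$, each lying over an affine open subset of $S$. These exist because a smooth affine chart of $Y_0$ lifts to all the $Y_n$ without obstruction.

Each map $B^\circ\to U$ is liftable by Lemma 3.2. In case (V), it is algebraizable by Lemma 3.3 and Proposition 5.1. In case (N), it becomes algebraizable after replacing $B$ by $B\langle y\rangle$, by Proposition 6.3.

Take the disjoint union of these algebraizations and of a smooth affine cover of $U$. We get an affine scheme $W\to\mathbf G(\mathcal D)$ such that both $W^\circ\to U$ and $\widehat W\to\mathfrak Y$ are smooth and surjective.

**Step 2: algebraicity.** Suppose first that all fibre products (6) are f.p. algebraic spaces. Take $W$ from Step 1. The map $T\times_{\mathbf G(\mathcal D)}W\to T$ is then smooth and surjective over $T^\circ$, and over every infinitesimal neighbourhood of $Z_T$. By (F), it is smooth and surjective. So $\mathbf G(\mathcal D)$ is an f.p. algebraic stack. It is an algebraic space if it is a sheaf of sets.

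We verify the supposition in three stages, each time for all étale data of the given kind.

1. If $\mathbf G(\mathcal D)$ is a subsheaf of an f.p. scheme, then (6) is a fibre product over that scheme.
2. If $\mathbf G(\mathcal D)$ is a sheaf of sets, then (6) is a subsheaf of $T\times_SW$. It is an f.p. algebraic space by stage 1.
3. In general, (6) is a sheaf of sets. It is an f.p. algebraic space by stage 2.

**Step 3: $\mathbf D\mathbf G\cong\mathrm{id}$.** Put $Y=\mathbf G(\mathcal D)$. The subsets $Z_T$ are compatible with pullback, so they define a closed subset $Z$ of $Y$. Points with $Z_T=\emptyset$ are points of $U$, and points with $Z_T=T$ are points of $\mathfrak Y$. Thus $Y^\circ=U$ and $\widehat Y=\mathfrak Y$.

It remains to compare the attaching maps. An object of $Y(B)^{\rm ad}$ factors through an f.p. affine scheme. The isomorphism $\theta$ on that scheme identifies the two attaching maps at this object. The identification is natural, because any two such factorizations have a common refinement. By (T1) and the proof of Lemma 2.1, it extends uniquely to all of $\mathfrak Y(B)$.

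**Step 4: $\eta$ is an isomorphism.** By Steps 2 and 3, $\eta\colon Y\to\mathbf G\mathbf D(Y,Z)$ is a morphism of pairs inducing isomorphisms on open parts and on completions. It is smooth by (F). All its fibres are isomorphisms, so it is representable, étale, universally injective and surjective. Hence it is an isomorphism.

So $\mathbf D$ and $\mathbf G$ are quasi-inverse. The assertion about algebraic spaces follows by looking at stabilizers. ∎

## 8. Consequences

### Proof of Theorem B

Put $U=X'\setminus Z'$. We first construct an attaching map for $\mathfrak X$.

Let $x\in\mathfrak X(B)$. By the dilatation theorem over noetherian bases [SP, Tag 0ARB and "Artin's theorem on dilatations"], the formal modification $\widehat{X'}\times_{\mathfrak X}\operatorname{Spf}B$ is the completion of a proper algebraic space $X'_B\to\operatorname{Spec}B$ that is an isomorphism over $B^\circ$. By (T2), the projection to $\widehat{X'}$ comes from a unique morphism $X'_B\to X'$.

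The preimages of $Z'$ and $V(I)$ in $X'_B$ agree near $V(I)$, because the formal projection is adic. By properness they agree everywhere. Restricting to $B^\circ$ therefore gives $\varphi(x)\in U(B^\circ)$. This is natural in $B$ by Grothendieck's existence theorem.

A lift of $x$ to $\widehat{X'}(B)$ is the same as a section of $X'_B\to\operatorname{Spec}B$. We therefore get a morphism of gluing data
$$\mathbf D(X',Z')\to\mathcal D=(U,\mathfrak X,\varphi).$$

We claim that $\widehat{X'}{}^+(C)\to\mathfrak X^+(C)$ is an equivalence for every test ring $C$. The lifts of $x\in\mathfrak X(C)$ over an order $C_1$ are the $C$-morphisms $\operatorname{Spec}C_1\to X'_C$. There is at most one, by separatedness. The schematic closure of $\operatorname{Spec}\Lambda$ in $X'_C$ is proper and birational over the one-dimensional ring $C$, hence finite. So it is the spectrum of an order, and a lift exists over that order. The same argument applies with $C$ replaced by any order. This proves the claim.

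By Lemma 2.1, $\mathbf D(X',Z')$ is étale, so the claim shows that $\mathcal D$ is étale. Theorem A now gives a morphism of pairs $(X',Z')\to(X,Z)$ with the required completion. It is an isomorphism over $X^\circ$.

To prove properness, take a smooth chart $\operatorname{Spec}A\to X$ and put $B=\widehat A$. The stacks $X'\times_X\operatorname{Spec}B$ and $X'_B$ have the same gluing datum over the noetherian base $\operatorname{Spec}B$. By Theorem A they are isomorphic. Thus $X'\times_X\operatorname{Spec}A$ is representable and proper after the fpqc cover $\operatorname{Spec}B\sqcup A^\circ\to\operatorname{Spec}A$. It is therefore representable and proper over $A$.

Finally, for any contraction $X$ and any object of $X(B)^{\rm ad}$, the space $X'\times_X\operatorname{Spec}B$ is the algebraization $X'_B$. So the gluing datum of $X$ must be $\mathcal D$, and uniqueness follows from Theorem A. ∎

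### Proof of Theorem C

We first show that $U^{\rm an}(\Lambda)=U(\operatorname{Spec}\Lambda)$ for every affinoid $K$-algebra $\Lambda$. This is clear for quasi-affine $U$. In general, $F(\Lambda)=U(\operatorname{Spec}\Lambda)$ is a sheaf for the rigid étale topology, by (T) and [BG]. Choose an affine étale cover $V\to U$. Then $V\times_UV$ is quasi-affine, so
$$V^{\rm an}\times_FV^{\rm an}=(V\times_UV)^{\rm an}.$$
The map $V^{\rm an}\to F$ is a surjection of sheaves, because an étale cover of $\operatorname{Spec}\Lambda$ analytifies to an étale cover. Hence $F=U^{\rm an}$.

By descent along étale charts of $\mathfrak X$, attaching maps are therefore the same as morphisms $j\colon\mathfrak X^{\rm rig}\to U^{\rm an}$.

The generic fibres $\Lambda$ of test rings are exactly the finite local $K$-algebras. Raynaud's equivalence for formal algebraic spaces (see [AY, §2.1]) gives $\mathfrak X^+(C)=\mathfrak X^{\rm rig}(\Lambda)$. So condition (1) is the usual infinitesimal criterion for $j$ to be étale. Now apply Theorem A in case (V). ∎

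### Proof of Theorem D

(1) Apply Theorem A over $X$. It identifies f.p. stacks over $X$ that have quasi-affine diagonal away from $Z$ with étale data $(U,\mathfrak Y,\varphi)$ in which $U$ lies over $X\setminus Z$ and $\mathfrak Y$ is adic over $\widehat X$. The same holds over $X'$, and $\widehat{X'}=\widehat X$.

By (T2), an adic algebra $B$ that is adic over $\widehat X$ has a unique compatible structure over $X'$. So attaching maps from $\mathfrak Y$ to $U$ over $X$ are the same as attaching maps from $\mathfrak Y$ to $U\times_XX'$ over $X'$. For the same reason, the two étaleness conditions coincide.

This proves the equivalence for stacks whose diagonal is quasi-affine away from $Z$. Quasi-affineness of the whole diagonal descends along the fpqc cover $X'\sqcup(X\setminus Z)\to X$. Statement (1) follows.

(2) We use induction on the number of strata; the empty case is trivial. Let $p$ be minimal, so that $X_p$ is closed. Put $X'=c_pX$, $W=X\setminus X_p$ and $W'=X'\setminus X_p$. Both $W$ and $W'$ are quasi-affine and noetherian, with affine strata indexed by the remaining elements of the poset.

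Let $\sigma$ be a chain not containing $p$. Then $W[\sigma]=X[\sigma]$. If the least element $q$ of $\sigma$ satisfies $q>p$, then $W'[\sigma]=X[\sigma\cup\{p\}]$. Otherwise the closure of $X_q$ misses $X_p$, so its preimage in $X'$ is empty, and $W'[\sigma]=\emptyset$.

Separating the chains according to whether they contain $p$ gives
$$\lim_\sigma\operatorname{St}(X[\sigma])\simeq\operatorname{St}(X')\times_{\lim_\sigma\operatorname{St}(W'[\sigma])}\lim_\sigma\operatorname{St}(W[\sigma]).$$
By induction, the right side is $\operatorname{St}(X')\times_{\operatorname{St}(W')}\operatorname{St}(W)$. By (1), this is $\operatorname{St}(X)$.

In both parts the covering is surjective. Being an algebraic space can therefore be checked on it, by looking at stabilizers. ∎
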